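\documentclass[preprint,11pt]{elsarticle}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled,linesnumbered,algo2e,vlined]{algorithm2e}
\journal{}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\out}{\mathsf{out}}
\newcommand{\beh}{\mathsf{beh}}
\newcommand{\lsuf}{\mathsf{suf}}
\newcommand{\lpre}{\mathsf{pre}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\cur}{\mathsf{cur}}
\newcommand{\Avoid}{\mathsf{Avoid}}

\begin{document}
\begin{frontmatter}

\title{Linear-time Construction of Minimal Automata for Matching and Avoiding a Set of Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $X$ of patterns of total length $n$, the \emph{Aho--Corasick automaton}
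recognizes $\Sigma^*X$ with $O(n)$ states, but in general it is not minimal.
Over a constant-size alphabet, the best known bound for building the minimal
automaton of $\Sigma^*X$ has been the $O(n\log n)$ of Hopcroft's algorithm.
Linear time was known for a bounded number of patterns, or when the output
is allowed to be non-minimal.
We give a deterministic $O(n)$-time algorithm that works for every $X$.
It minimizes Aho--Corasick automata with arbitrary state labels and with
deleted states. Hence it also builds, in $O(n)$ time, the minimal automaton of
the strings that \emph{avoid} $X$, and the \emph{Shannon cover} of an
irreducible constraint given by a list of forbidden words.
For an alphabet of size $\sigma$, we obtain the minimal automaton in
$O(n\log\sigma)$ time in a form with suffix links, and its full transition
table in time proportional to the size of that table.
The algorithm keeps the representatives of all classes in a prefix-closed trie
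and prunes only the leaves of this trie, in an order given by the suffix links.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Constructing minimal pattern matching automata}

Searching a text for many patterns at once is a basic task in string processing.
Let $X$ be a set of $k$ patterns of total length $n$ over an alphabet $\Sigma$ of
size $\sigma$. The classical solution of Aho and Corasick~\cite{AC75} adds
\emph{suffix links}, also called failure links, to the trie of $X$.
This gives a deterministic automaton for $\Sigma^*X$ with at most $n+1$ states.
For a single pattern the automaton is minimal.
For several patterns it can be much larger than necessary, and it is natural to ask
whether the \emph{minimal} automaton can be built as fast as the Aho--Corasick
automaton itself.

The general answer to this question is to run Hopcroft's algorithm~\cite{Hopcroft71},
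which takes $O(n\log n)$ time for a constant-size alphabet.
The closest work to ours consists of two papers by AitMous, Bassino and Nicaud.
In the first~\cite{ABN10}, they build the minimal automaton in $O(n)$ time when $k$ is
a constant.
In the second~\cite{ABN12}, they treat arbitrary sets by a linear-time
\emph{pseudo-minimization}. Its output is minimal with high probability under natural
distributions of $X$, but not for every $X$.
To our knowledge, no $o(n\log n)$ bound has been known for the exact problem.

One difficulty is that two states can be equivalent for no local reason.
For $X=\{\mathtt{abe},\mathtt{bf},\mathtt{cdf},\mathtt{de}\}$, the states
$\mathtt{ab}$ and $\mathtt{cd}$ are equivalent. Yet their subtrees in the trie
differ, and their suffix links point to inequivalent states.

\subsubsection{Our Contributions to Pattern Matching Automata}

We show that the minimal automaton of $\Sigma^*X$ can be built deterministically in
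optimal $O(n)$ time for every set $X$ over a constant-size alphabet.
The same bound holds when the states carry arbitrary outputs.
Table~\ref{table:results} compares our bounds with the earlier ones.

\begin{table}[t]
\caption{Construction times for $k$ patterns of total length $n$.
Here $m$ is the number of states of the minimal automaton.}
\label{table:results}
\centerline{\footnotesize
\begin{tabular}{|l||l|l|l|l|}\hline
 & \multicolumn{2}{c|}{constant-size alphabet} & \multicolumn{2}{c|}{alphabet of size $\sigma$}\\ \cline{2-5}
 & previous & this work & previous & this work\\ \hline\hline
matching $X$ & $O(n\log n)$ \cite{AC75}+\cite{Hopcroft71} & $O(n)$ & $O(\sigma n\log n)$ & $O(n\log\sigma+\sigma m)$\\
 & $O(n)$ if $k=O(1)$ \cite{ABN10} & & & \\ \hline
avoiding $X$ & $O(n\log n)$ \cite{CMR98}+\cite{Hopcroft71} & $O(n)$ & $O(\sigma n\log n)$ & $O(n\log\sigma+\sigma m)$\\ \hline
Shannon cover & $O(n\log n)$ \cite{CMR98}+\cite{BC07} & $O(n)$ & $O(\sigma n\log n)$ & $O(\sigma n)$\\ \hline
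\end{tabular}}
\end{table}

Our starting point is the way in which Fujishige, Tsujimaru, Inenaga, Bannai and
Takeda~\cite{FTIBT23} build the directed acyclic word graph (DAWG) of a string.
They minimize the suffix trie without running a minimization algorithm on it.
One string of each class is colored \emph{black}. The black strings are closed under
taking prefixes, so it suffices to locate the leaves of the black trie, and these
leaves are found by means of the suffix links.

We apply this plan to the Aho--Corasick automaton.
In the DAWG each class is a chain of suffix links, whereas our classes can be
scattered over the suffix link tree, and our automaton has cycles.
We overcome this with two new ingredients.

The first is a sequence of equivalence relations that leads from equality to the
equivalence of states. At level $j$, we merge two equivalent states only if they have
the same suffixes of length less than $j$ in the trie.
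In passing from level $j+1$ to level $j$, only leaves of the black trie of depth at
least $j$ lose their color.
A pattern $x$ therefore takes part in only $|x|$ levels, and $O(n)$ operations suffice.

Some of these operations ask for the current class of a state, and a union-find
structure would answer them with an inverse-Ackermann overhead.
The second ingredient removes this overhead.
We prove that, over a constant-size alphabet, the transitions that are not trie edges
have only $O(n/\log\log n)$ distinct targets.

\subsection{Constructing minimal automata from forbidden words}

A set $X$ also defines the language $\Avoid(X)=\Sigma^*\setminus\Sigma^*X\Sigma^*$ of
strings in which no pattern occurs.
Crochemore, Mignosi and Restivo~\cite{CMR98} build an automaton for it in
$O(\sigma n)$ time.
They prove that this automaton is minimal when $X$ is the set of minimal absent words
of a single string. For other sets it need not be minimal.
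In constrained coding, the same automaton is a starting point for computing the
Shannon cover, the smallest deterministic presentation of a constraint~\cite{LM95}.
Manada and Kashyap~\cite{MK06} analyze this case for at most two forbidden words.
Our algorithm yields both minimal objects in linear time for every list of forbidden words.

\subsubsection{Other efficient minimization algorithms}

Linear-time minimization is known for unary automata~\cite{PTB85},
for acyclic automata~\cite{Revuz92}, and for automata whose cycles are
disjoint~\cite{AZ08}. Aho--Corasick automata do not belong to these classes in general.
They are \emph{definite}~\cite{PRS63}, or \emph{local}: every long enough input
determines the state reached.
B\'eal and Crochemore~\cite{BC07} minimize irreducible local automata by repeatedly
merging states that have the same successors.
For $N$ states, $M$ transitions and $m$ states in the result, they take
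$O(\min\{M(N-m+1),\,M\log N\})$ time.
We use the same merging rule, and we process one level at a time with bucket grouping,
as Revuz~\cite{Revuz92} does.
That least representatives of a right congruence are closed under prefixes is also
classical. What is new here is the choice of levels, the confinement of the work to
black leaves, and the bound on the number of targets.

\section{Preliminaries}\label{sec:prelim}

\subsection{Strings}

Let $\Sigma=\{0,\dots,\sigma-1\}$ with $\sigma\ge2$, and let $\varepsilon$ be the empty
string. We write $x[i..j]$ for the substring of $x$ from position $i$ to position $j$,
and $x[i..]$ for $x[i..|x|]$. Both are $\varepsilon$ if the range is empty.
We write $v<u$ if $v$ is shorter than $u$, or if they have the same length and $v$ is
lexicographically smaller. Note that $v<u$ implies $va<ua$ for every $a\in\Sigma$.

Throughout, $X$ is a set of $k\ge1$ non-empty strings, $n$ is their total length,
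and $L$ is their maximum length.
All algorithms are deterministic and run on a word RAM with words of $\Theta(\log n)$
bits, each letter fitting in $O(1)$ words.

\subsection{Tries and Aho--Corasick automata}

Let $P$ be the set of all prefixes of patterns, including $\varepsilon$.
We regard $P$ as a trie in which $u$ is the parent of $ua$.
A node is \emph{branching} if it has at least two children.
The trie has at most $k$ leaves and at most $k-1$ branching nodes.
For any string $z$, let $\lsuf(z)$ and $\lpre(z)$ be the longest suffix and the longest
prefix of $z$ that belong to $P$.
For $u\in P$ and $w\in\Sigma^*$ put
\[ \delta(u,w)=\lsuf(uw). \]
It is well known that $\delta(u,ww')=\delta(\delta(u,w),w')$.
The \emph{suffix link} of $u\ne\varepsilon$ is $f(u)=\lsuf(u[2..])$.
The suffix links form a tree in which the ancestors of $u$ are exactly the suffixes of
$u$ that lie in $P$.
If $u\neq\varepsilon$ and $ua\notin P$, then $\delta(u,a)=\delta(f(u),a)$.

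\begin{theorem}[\cite{AC75}]\label{theo:AC}
The trie $P$ with sorted edges and suffix links can be built in $O(n\log\sigma)$ time,
and the table of all values $\delta(u,a)$ in $O(\sigma n)$ time.
\end{theorem}

A breadth-first traversal numbers the nodes in the order $<$, so two nodes can be
compared in constant time. The next definition covers all our applications.

\begin{definition}\label{def:labeled}
A \emph{labeled Aho--Corasick automaton} is a triple $(X,Q,\out)$ such that
\begin{enumerate}
\item[(1)] $\varepsilon\in Q\subseteq P$, and every node of $P$ that is a substring of a
node of $Q$ is in $Q$;
\item[(2)] $\out$ maps $Q$ to $\{0,\dots,n\}$.
\end{enumerate}
Its states are the nodes in $Q$, and its initial state is $\varepsilon$.
The transition from $u$ on $a$ leads to $\delta(u,a)$ if this node is in $Q$,
and is undefined otherwise.
\end{definition}

For $u\in Q$, let $\beh_u(w)=\out(\delta(u,w))$ if $\delta(u,w')\in Q$ for all prefixes
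$w'$ of $w$, and let $\beh_u(w)=\bot$ otherwise.
States $p$ and $q$ are \emph{equivalent}, written $p\equiv q$, if $\beh_p=\beh_q$.
Thus $p\equiv q$ iff $\out(p)=\out(q)$ and, for every letter, the transitions from $p$
and $q$ are both undefined or lead to equivalent states.
Every state $u$ is reached from $\varepsilon$ by reading $u$.
Hence the quotient by $\equiv$ is the smallest partial deterministic automaton with
outputs that computes $\beh_\varepsilon$. We call it the \emph{minimal automaton}.

\subsection{Data structures}

We use the following two results on disjoint sets.

\begin{theorem}[\cite{GT85}]\label{theo:GT}
Given a rooted tree with $N$ nodes, an online sequence of $M$ operations
``mark a non-root node'' and ``return the nearest unmarked ancestor of a node,
possibly the node itself'' can be processed in $O(N+M)$ time.
\end{theorem}

\begin{theorem}[\cite{Tarjan75}]\label{theo:UF}
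An online sequence of at most $M$ union and find operations on $U\le M$ elements can be
processed in $O(M\alpha(M,U))$ time, where $\alpha$ is the inverse Ackermann function.
In particular, $O(n)$ operations on $O(n/\log\log n)$ elements take $O(n)$ time.
\end{theorem}

We also partition lists of tuples into groups of equal tuples.
Each tuple has $O(1)$ entries from a fixed range of size $O(n)$.
After an array of empty buckets has been allocated once, a list of $r$ tuples is
partitioned in $O(r)$ time.
Indeed, for each coordinate in turn, we distribute each current group over the buckets,
and then collect and empty only the buckets that were used.

\section{Black Nodes of the Aho--Corasick Automaton}\label{sec:black}

Fix a labeled Aho--Corasick automaton $(X,Q,\out)$.
For $u\in P$ and $1\le j\le L+1$, let $\gamma_j(u)$ be the longest suffix of $u$ that
lies in $P$ and has length less than $j$.
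If $u\in Q$, then $\gamma_j(u)\in Q$.

\begin{definition}
For $p,q\in Q$, we write $p\sim_j q$ if $p\equiv q$ and $\gamma_j(p)=\gamma_j(q)$.
Let $\rho_j(u)$ be the least state in the $\sim_j$-class of $u$.
The states in $B_j=\{u\in Q\mid \rho_j(u)=u\}$ are \emph{black} at level $j$,
and the other states are \emph{white}.
\end{definition}

Since $\gamma_{L+1}(u)=u$ and $\gamma_1(u)=\varepsilon$, the relation $\sim_{L+1}$ is
equality and the relation $\sim_1$ is $\equiv$.
Since $\gamma_j(u)=\gamma_j(\gamma_{j+1}(u))$, the relation $\sim_{j+1}$ refines
$\sim_j$. Therefore
\[ B_1\subseteq B_2\subseteq\dots\subseteq B_{L+1}=Q
\qquad\text{and}\qquad \rho_j(u)=\rho_j(\rho_{j+1}(u)). \]
In the rest of this section, $1\le j\le L$.
The first lemma shows that a transition raises the level by one.

\begin{lemma}\label{lem:gamma}
For all $u\in P$ and $a\in\Sigma$, we have
$\gamma_{j+1}(\delta(u,a))=\delta(\gamma_j(u),a)$.
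\end{lemma}
\begin{proof}
Every suffix of $ua$ in $P$ is a suffix of $\delta(u,a)$.
So the left side is the longest suffix of $ua$ in $P$ of length at most $j$.
The right side is one such suffix.
If $sa$ is any non-empty such suffix, then $s$ is a suffix of $u$ in $P$ with $|s|<j$.
Hence $s$ is a suffix of $\gamma_j(u)$, and $sa$ is a suffix of $\delta(\gamma_j(u),a)$.
\end{proof}

The \emph{signature} of a state $u$ at level $j$ is the tuple
\[ \sig_j(u)=\bigl(\gamma_j(u),\ \out(u),\ (\rho_{j+1}(\delta(u,a)))_{a\in\Sigma}\bigr), \]
in which the entry for $a$ is $\bot$ when $\delta(u,a)\notin Q$.

\begin{lemma}\label{lem:sig}
For all $p,q\in Q$, we have $p\sim_j q$ iff $\sig_j(p)=\sig_j(q)$.
\end{lemma}
\begin{proof}
($\Rightarrow$) The first two entries agree by definition.
For each letter $a$, the two transitions are both undefined, or
$\delta(p,a)\equiv\delta(q,a)$.
In the latter case Lemma~\ref{lem:gamma} gives
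$\gamma_{j+1}(\delta(p,a))=\gamma_{j+1}(\delta(q,a))$, so
$\delta(p,a)\sim_{j+1}\delta(q,a)$.

\noindent($\Leftarrow$) The outputs agree, and for each letter the transitions are both
undefined or lead to equivalent states. Hence $p\equiv q$.
Also $\gamma_j(p)=\gamma_j(q)$.
\end{proof}

\begin{lemma}\label{lem:white}
If $u\in Q\setminus B_j$, then $|u|\ge j$ and no child of $u$ is in $B_{j+1}$.
\end{lemma}
\begin{proof}
Let $v=\rho_j(u)$, so that $v<u$.
If $|u|<j$, then $\gamma_j(v)=\gamma_j(u)=u$.
Thus $u$ is a suffix of $v$, which contradicts $v<u$.

Now let $ua\in Q$ be a child of $u$.
By Lemma~\ref{lem:sig}, $\delta(v,a)\in Q$ and $\delta(v,a)\sim_{j+1}ua$.
Since $\delta(v,a)$ is a suffix of $va$, we have $\delta(v,a)\le va<ua$.
Hence $ua\notin B_{j+1}$.
\end{proof}

As $B_j\subseteq B_{j+1}$, Lemma~\ref{lem:white} implies that $B_j$ is closed under
prefixes. The same is true of $B_{L+1}=Q$.
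So the black nodes form a trie at every level.
Let $A_j$ be the set of leaves of the trie $B_{j+1}$ that have length at least $j$.
We call these nodes \emph{active} at level $j$.

\begin{lemma}\label{lem:active}
We have $B_{j+1}\setminus B_j\subseteq A_j$ for each $j$, and $\sum_{j=1}^{L}|A_j|\le n$.
\end{lemma}
\begin{proof}
The inclusion restates Lemma~\ref{lem:white}.
Each node of $A_j$ is a prefix of a pattern of length at least $j$.
No node of $A_j$ is a prefix of another one, so distinct nodes belong to distinct
patterns.
Hence $|A_j|\le|\{x\in X\mid |x|\ge j\}|$, and these bounds sum to $\sum_{x\in X}|x|=n$.
\end{proof}

An active node may have to be merged with a node that is not active.
The next lemma shows that there are few candidates for such a node.

\begin{lemma}\label{lem:candidates}
Let $u\in A_j$ and $v=\rho_j(u)$. Then one of the following holds:
(1) $v\in A_j$; (2) $v=\gamma_j(u)$;
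(3) $v$ is the parent of $\rho_{j+1}(\delta(u,a))$ for some letter $a$ with
$\delta(u,a)\in Q$.
\end{lemma}
\begin{proof}
We have $v\in B_j\subseteq B_{j+1}$.
If $|v|<j$, then $v=\gamma_j(v)=\gamma_j(u)$.
If $|v|\ge j$ and $v\notin A_j$, then $v$ has a child $va\in B_{j+1}$.
By Lemma~\ref{lem:sig}, $\delta(u,a)\in Q$ and
$\rho_{j+1}(\delta(u,a))=\rho_{j+1}(va)=va$.
\end{proof}

Let $C_j$ consist of $A_j$, the nodes $\gamma_j(u)$ for $u\in A_j$, and the parents of
the non-root nodes $\rho_{j+1}(\delta(u,a))$ for $u\in A_j$ and $\delta(u,a)\in Q$.
Then $|C_j|\le(\sigma+2)|A_j|$.
Moreover, $C_j\subseteq B_{j+1}$: a state of length less than $j$ is black by
Lemma~\ref{lem:white}, and so is the parent of a black node.

\section{Minimizing Aho--Corasick Automata in $O(n)$ Time for Constant-size Alphabet}
\label{sec:linear}

In this section $\sigma$ is a constant.
Algorithm~\ref{algo:min} computes $B_L,B_{L-1},\dots,B_1$ in this order,
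with one \emph{round} for each level.

\begin{algorithm2e}[t]
\caption{Minimization of a labeled Aho--Corasick automaton}
\label{algo:min}
\KwIn{$(X,Q,\out)$}
\KwOut{$\rho_1(u)$ for every $u\in Q$}
Build $P$, $f$ and $\delta$, and color all states black\;
\For{$j=L,L-1,\dots,1$}{
  Compute $C_j$ from the set $A_j$ of black leaves of length at least $j$\;
  Compute $\sig_j(v)$ for all $v\in C_j$, and group $C_j$ by signatures\;
  \ForEach{group, with least element $v$}{
    \ForEach{$u\ne v$ in the group}{
      Color $u$ white and set $\link(u)\leftarrow v$\;
    }
  }
}
\ForEach{$u\in Q$ in increasing order}{
  $\rho_1(u)\leftarrow u$ if $u$ is black, and $\rho_1(u)\leftarrow\rho_1(\link(u))$ otherwise\;
}
\end{algorithm2e}

\begin{lemma}\label{lem:correct}
Round $j$ of Algorithm~\ref{algo:min} colors white exactly the nodes
$u\in B_{j+1}\setminus B_j$, and sets $\link(u)=\rho_j(u)$ for each of them.
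The algorithm outputs $\rho_1$.
\end{lemma}
\begin{proof}
By induction, the black nodes at the start of round $j$ are those of $B_{j+1}$.
By Lemma~\ref{lem:sig}, each group is the intersection of $C_j$ with a $\sim_j$-class.
Hence a node of $C_j\cap B_j$ is the least in its group and stays black.
If $u\in B_{j+1}\setminus B_j$, then $u\in A_j$ by Lemma~\ref{lem:active}, and
$\rho_j(u)\in C_j$ by Lemma~\ref{lem:candidates}.
So $\rho_j(u)$ is the least element in the group of $u$, and it differs from $u$.
The last loop is correct because $\link(u)<u$ and $\link(u)\equiv u$.
\end{proof}

To compute signatures, we have to find $\rho_{j+1}(\delta(v,a))$ for black nodes $v$.
We will need a union-find structure only for the following nodes.

\begin{definition}
A node $t\in P$ is \emph{shared} if its parent is branching, or if $t=\delta(u,b)$ for
some $u\in P$ and $b\in\Sigma$ with $ub\notin P$.
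\end{definition}

\begin{lemma}\label{lem:shared}
For a constant-size alphabet, the number of shared nodes is $O(n/\log\log n)$.
\end{lemma}
\begin{proof}
Let $\beta\ge1$ be an integer to be chosen later.
Call a node a \emph{key} if it is $\varepsilon$, or is branching, or equals
$\lpre(y[g+1..])$ for some $y\in X$ and $1\le g\le\beta$.
There are at most $k(\beta+1)$ keys.
Call a node $t$ \emph{exceptional} if
\begin{itemize}
\item $t=\varepsilon$, or
\item $t=\delta(u,b)$ for a leaf $u$ of $P$ and a letter $b$, or
\item $t=zcb$ for a string $z$ with $|z|\le\beta$, a key $c$, and a letter $b$.
\end{itemize}
There are at most $1+\sigma k+k(\beta+1)\sigma^{\beta+2}$ exceptional nodes.
They include all children of branching nodes.

Let $t$ be a shared node that is not exceptional.
Then $t=\delta(u,b)$ for some $u\in P$ with $ub\notin P$, and $u$ is not a leaf.
Write $t=sb$, where $s\in P$ is a suffix of $u$.
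The node $s$ is not branching, and $|s|>\beta$, because otherwise $t$ would be exceptional.
Choose a child $ua$ of $u$ and a pattern $x$ with prefix $ua$.
We have $a\ne b$, and $sa\notin P$ because $sb$ is the only child of $s$.
Put $e=|u|$ and $d=|u|-|s|$. Then
\[ s=x[d+1..e]=\lpre(x[d+1..]),\qquad x[e+1]=a,\qquad t=\delta(x[1..e],b). \]
Assign one such tuple $(x,b,d,e)$ to $t$.

We claim that if distinct nodes $t=sb$ and $t'=s'b$ receive the tuples $(x,b,d,e)$ and
$(x,b,d',e')$, then $|d-d'|>\beta$.
By the equations above, each of $d=d'$ and $e=e'$ would give $t=t'$.
So suppose that $g=d'-d$ satisfies $1\le g\le\beta$. There are two cases.

(1) Let $e'<e$. The string $x[d+1..e'+1]$ is a prefix of $s$, and hence a prefix of some
pattern $y$.
Then $y[g+1..]$ begins with $x[d'+1..e'+1]$, which is $s'$ followed by one letter and
is not in $P$.
Hence $s'=\lpre(y[g+1..])$ is a key, and $t'=s'b$ is exceptional.
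This is a contradiction.

(2) Let $e'>e$. Write $s=zc$ with $|z|=g$, which is possible since $|s|>\beta$.
The string $ca=x[d'+1..e+1]$ is a prefix of $s'$, so $ca\in P$ and $c\in P$.
If $cb\in P$, then $c$ is branching.
Otherwise, take a pattern $y$ with prefix $t=zcb$.
Then $y[g+1..]$ begins with $cb\notin P$, so $c=\lpre(y[g+1..])$.
Either way $c$ is a key, and $t=zcb$ is exceptional.
This is again a contradiction, and the claim follows.

By the claim, each pair $(x,b)$ is used by at most $|x|/\beta+1$ nodes.
Thus the number of shared nodes is
\[ O\bigl(\sigma n/\beta+k\beta\sigma^{\beta+2}\bigr). \]
At most $\sigma\sqrt n$ strings have length at most $\frac12\log_\sigma n$, and at most
$2n/\log_\sigma n$ patterns are longer than that. So $k=O(n/\log n)$.
With $\beta=\max\{1,\lfloor\frac12\log_\sigma\log_2 n\rfloor\}$, the first term is
$O(n/\log\log n)$ and the second is $O(n\log\log n/\sqrt{\log n})$.
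\end{proof}

\begin{theorem}\label{theo:constant}
Given a labeled Aho--Corasick automaton $(X,Q,\out)$ over a constant-size alphabet,
we can compute the classes of $\equiv$ and the minimal automaton in $O(n)$ time and space.
\end{theorem}
\begin{proof}
We run Algorithm~\ref{algo:min}, which is correct by Lemma~\ref{lem:correct}.
The minimal automaton is then read off from $\rho_1$ and the table of $\delta$.
The steps outside the main loop take $O(n)$ time.
By Lemma~\ref{lem:active}, $\sum_j|C_j|=O(n)$, so grouping and coloring take $O(n)$ time
in total.
It remains to maintain the active nodes and to compute the entries of the signatures.

\emph{Active nodes.}
We store the number of black children of each state, and keep $A_j$ in a list.
The leaves of $Q$ are bucketed by length, and a leaf of length $j$ joins the list at the
start of round $j$.
A node leaves the list when it becomes white.
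When a node loses its last black child in round $j$, it has length at least $j-1$ by
Lemma~\ref{lem:white}, and it joins the list for round $j-1$.
This takes $O(n)$ time in total.

\emph{The values $\gamma_j$.}
We apply Theorem~\ref{theo:GT} to the suffix link tree.
At the start of round $j$ we mark all nodes of length $j$.
The nearest unmarked ancestor of $u$ is then $\gamma_j(u)$.
There are $O(n)$ operations in all.

\emph{The values $\rho_{j+1}$.}
Round $j$ needs $\rho_{j+1}(t)$ only for states $t=\delta(v,a)$ with
$v\in C_j\subseteq B_{j+1}$. There are $O(n)$ such queries over all rounds.
If $t$ is black, the answer is $t$.

For the shared states, which can be listed from the table of $\delta$, we keep a
union-find structure.
The shared states of each current class, if there are any, form one set.
This set and the black node of the class point to each other.
When we set $\link(u)=v$ and $u$ has a set, we unite this set with that of $v$, or hand
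it over to $v$ if $v$ has none.
A query for a shared state is thus one find operation.
By Lemma~\ref{lem:shared} and Theorem~\ref{theo:UF}, all these operations take $O(n)$ time.

Finally, suppose that $t$ is white and not shared.
Then $t=va$, and $t$ is the only child of $v$ in $P$.
Let $j'>j$ be the round in which $t$ became white.
By Lemma~\ref{lem:white}, $|v|\ge j'-1$.
Since $v$ is still black, it is active in each of the rounds $j'-1,\dots,j$.
For every node $t$ that is white and not shared, we therefore keep a pointer $\cur(t)$
for as long as its parent is black.
We set $\cur(t)=\link(t)$ in round $j'$.
At the end of each later round $i$, we replace $\cur(t)$ by $\link(\cur(t))$ if
$\cur(t)$ has just become white.
Since $\rho_i(t)=\rho_i(\rho_{i+1}(t))$, we have $\cur(t)=\rho_i(t)$ after round $i$.
So $\cur(t)$ answers the query.
Each update is charged to the parent of $t$, which is active in that round.
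By Lemma~\ref{lem:active}, there are at most $n$ updates.

Every structure used has size $O(n)$.
\end{proof}

\begin{example}
Let $X=\{\mathtt{abe},\mathtt{bf},\mathtt{cdf},\mathtt{de}\}$ and $Q=P$, and let
$\out(u)=1$ iff $u$ ends with a pattern. There are $11$ states.

Round 3: The active nodes are $\mathtt{abe}$ and $\mathtt{cdf}$.
Their signatures agree, so $\mathtt{cdf}$ is linked to $\mathtt{abe}$.

Round 2: The active nodes are $\mathtt{bf}$, $\mathtt{cd}$, $\mathtt{de}$ and
$\mathtt{abe}$. Both $\mathtt{de}$ and $\mathtt{abe}$ are linked to $\mathtt{bf}$.
The node $\mathtt{cd}$ stays black. It is equivalent to $\mathtt{ab}$, but
$\gamma_2(\mathtt{cd})=\mathtt{d}$ and $\gamma_2(\mathtt{ab})=\mathtt{b}$.

Round 1: The active nodes are $\mathtt{d}$, $\mathtt{ab}$, $\mathtt{bf}$ and $\mathtt{cd}$.
Now $\mathtt{ab}$ and $\mathtt{cd}$ both move to the class of $\mathtt{bf}$ on
$\mathtt{e}$ and on $\mathtt{f}$, and they agree on all other letters.
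So $\mathtt{cd}$ is linked to $\mathtt{ab}$.

The minimal automaton has the $7$ states $\varepsilon$, $\mathtt{a}$, $\mathtt{b}$,
$\mathtt{c}$, $\mathtt{d}$, $\mathtt{ab}$ and $\mathtt{bf}$.
\end{example}

\section{Minimizing Aho--Corasick Automata in $O(n\log\sigma)$ Time for Larger Alphabets}
\label{sec:large}

We now reduce an arbitrary alphabet to three letters.
Encode $a\in\Sigma$ by the \emph{block} $h(a)$ that consists of $\#$ followed by the
$\lceil\log_2\sigma\rceil$-bit representation of $a$, and extend $h$ to strings.
Let $X'=h(X)$, and let $P'$, $\delta'$ and $\beh'$ refer to $X'$.
Every node of $P'$ is uniquely written as $h(u)z$, where $u\in P$ and $z$ is a possibly
empty proper prefix of a block.
Put this node in $Q'$ iff $u\in Q$.
In that case, let $\out'(h(u)z)$ be $\out(u)$ if $z=\varepsilon$, and $\out(\varepsilon)$
otherwise.

Every non-empty node of $P'$ begins with $\#$, so it can occur in an encoded string only
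at the start of a block.
It follows that $(X',Q',\out')$ satisfies Definition~\ref{def:labeled}.

\begin{lemma}\label{lem:encoding}
States $p,q\in Q$ are equivalent iff $h(p)$ and $h(q)$ are equivalent in $(X',Q',\out')$.
\end{lemma}
\begin{proof}
For $u\in Q$, the remark on occurrences gives the following facts.
\begin{enumerate}
\item[(1)] $\delta'(h(u),h(v))=h(\delta(u,v))$ for all $v\in\Sigma^*$.
\item[(2)] If $z$ is a non-empty proper prefix of a block, then $\delta'(h(u),z)$ is
$\varepsilon$ or $h(s)z$ for a suffix $s\in P$ of $u$.
In both cases it lies in $Q'$ and has output $\out(\varepsilon)$.
\item[(3)] If $z$ is not a prefix of any string in $h(\Sigma^*)$, then
$\delta'(h(u),z)=\delta'(\varepsilon,z)$.
Indeed, a suffix of $h(u)z$ in $P'$ that is longer than $z$ would start at a block, and
would make $z$ such a prefix.
\end{enumerate}
By (1) and (2), $\beh'_{h(u)}(h(v))=\beh_u(v)$ for all $v\in\Sigma^*$.
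This proves the ``if'' part.

Conversely, let $p\equiv q$ and $w\in\{\#,0,1\}^*$.
Write $w=h(v)y$ with $v$ as long as possible.
If $y=\varepsilon$ or $\beh_p(v)=\bot$, then $\beh'_{h(p)}(w)=\beh'_{h(q)}(w)$ by the
identity just shown.
Otherwise, after $h(v)$ the two runs are in states $h(p')$ and $h(q')$ with $p',q'\in Q$.
Each non-empty prefix $z$ of $y$ falls under (2) or (3).
So after $z$ the runs are in states of $Q'$ with equal outputs, or they are in the same
node.
Hence $\beh'_{h(p)}(w)=\beh'_{h(q)}(w)$ in this case too.
\end{proof}

The transition table of the minimal automaton may be much larger than $n\log\sigma$.
We therefore also describe a \emph{linked form} of size $O(n)$, in which each class is
named by its least state $v\in B_1$.
For each child $va\in P$, the state $v$ stores an edge labeled $a$. This edge leads to
$\rho_1(va)$ if $va\in Q$, and to $\bot$ otherwise.
If $v\neq\varepsilon$, it also stores a suffix link to $\rho_1(f(v))$.
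To read a letter that has no edge, we follow the suffix link and try again, or stay
in place if we are at $\varepsilon$.

This procedure is correct because $\delta(v,a)=\delta(f(v),a)$ for $va\notin P$, and
$f(v)\equiv\rho_1(f(v))$.
A suffix link decreases the length of the state, and an edge increases it by at most one.
So a text is read with at most one link per letter on average, just as in the
Aho--Corasick automaton.

\begin{theorem}\label{theo:general}
Given a labeled Aho--Corasick automaton $(X,Q,\out)$ over an alphabet of size $\sigma$,
we can compute the classes of $\equiv$ and the linked form of the minimal automaton in
$O(n\log\sigma)$ time.
If the minimal automaton has $m$ states, its transition table can be written in
$O(\sigma m)$ further time.
\end{theorem}
\begin{proof}
The set $X'$ has total length $O(n\log\sigma)$.
Reading each pattern in $P$ and in $P'$ at the same time gives the map $u\mapsto h(u)$,
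and with it $Q'$ and $\out'$.
Theorem~\ref{theo:constant} and Lemma~\ref{lem:encoding} then give the classes of $\equiv$.
A traversal of $Q$ in increasing order gives $\rho_1$, and the linked form follows from
$P$ and $f$.

We fill the rows of the table in increasing order of $v\in B_1$.
The row of $\varepsilon$ starts with $\varepsilon$ in every entry.
Any other row starts as a copy of the row of $\rho_1(f(v))<v$.
We then overwrite the entries for which $v$ stores an edge.
\end{proof}

\section{Constructions of minimal automata for matching and avoidance}
\label{sec:applications}

We now choose $Q$ and $\out$ to obtain the results of Table~\ref{table:results}.

\subsection{Pattern matching automata}

Let $Q=P$. Let $\out(u)=1$ if $u$ has a suffix in $X$, and $\out(u)=0$ otherwise.
These labels are computed in $O(n)$ time by a traversal of the suffix link tree.
A string $w$ ends with a pattern iff $\lsuf(w)$ does.
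Hence $\beh_\varepsilon$ is the characteristic function of $\Sigma^*X$, and
Theorem~\ref{theo:general} gives the following.

\begin{corollary}\label{coro:match}
The minimal complete deterministic automaton of $\Sigma^*X$ can be built in
$O(n\log\sigma+\sigma m)$ time, where $m$ is its number of states.
For a constant-size alphabet, the time is $O(n)$.
\end{corollary}

Other labels are handled in the same way.
For example, the patterns may be divided into numbered categories, and $\out(u)$ may be
the least category of a pattern that ends at $u$.

\subsection{Automata avoiding a set of forbidden words}

Let $Q=P\cap\Avoid(X)$, and let $\out$ be the constant $1$.
A node lies outside $Q$ iff it has a suffix in $X$ or its parent lies outside $Q$.
So $Q$ is computed in $O(n)$ time from the labels above.

If $w$ avoids $X$, then $\lsuf(w')\in Q$ for all prefixes $w'$ of $w$.
Otherwise some prefix $w'$ ends with a pattern, and $\lsuf(w')\notin Q$.
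Hence $\beh_\varepsilon(w)=1$ exactly for $w\in\Avoid(X)$.

\begin{corollary}\label{coro:avoid}
The minimal partial deterministic automaton of $\Avoid(X)$ can be built in
$O(n\log\sigma+\sigma m)$ time, where $m$ is its number of states.
For a constant-size alphabet, the time is $O(n)$.
\end{corollary}

Adding a sink and making it the only accepting state gives the minimal automaton of
$\Sigma^*X\Sigma^*$.

\subsection{Shannon covers}

Let $S_X$ be the set of two-way infinite strings in which no pattern occurs.
A non-empty $S_X$ is \emph{irreducible} if, for any finite strings $w$ and $w'$ that
occur in members of $S_X$, some string $wzw'$ also occurs in a member of $S_X$.
A \emph{presentation} of $S_X$ is an edge-labeled graph whose two-way infinite paths
spell exactly the members of $S_X$.
The \emph{Shannon cover}, or Fischer cover, of an irreducible $S_X$ is its deterministic
presentation with the fewest states.

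\begin{theorem}[{\cite[Section~3.3]{LM95}}]\label{theo:cover}
A deterministic presentation of an irreducible $S_X$ is the Shannon cover iff it is
strongly connected and no two of its states have the same set of labels of outgoing
finite paths.
\end{theorem}

\begin{corollary}\label{coro:cover}
If $S_X$ is irreducible, its Shannon cover can be built from $X$ in $O(\sigma n)$ time.
\end{corollary}
\begin{proof}
Let $Q$ be the set of nodes $u\in P$ such that $uz$ contains no pattern for some
right-infinite string $z$, and let $\out$ be constant.
This set satisfies Definition~\ref{def:labeled}.
We obtain it from the automaton of the previous subsection, before minimization, by
repeatedly deleting states without outgoing transitions.
By repeatedly deleting states without incoming transitions as well, we obtain the
subgraph $G$ of those states of $Q$ at which a left-infinite path ends.
Both steps take $O(\sigma n)$ time.
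No transition of $(X,Q,\out)$ leaves $G$, and every finite path of $G$ extends to a
two-way infinite path.

The graph $G$ presents $S_X$.
Indeed, a member of $S_X$ labels the path whose state at each position is the longest
suffix in $P$ of the string up to that position.
Conversely, reading a pattern from any node leads to a node outside $Q$.

The graph $G$ is strongly connected.
Given states $p$ and $q$, let $w$ and $w'$ label paths of length $L$ that end at them.
Every path labeled $w$ ends at $\lsuf(w)=p$, and every path labeled $w'$ ends at
$\lsuf(w')=q$.
By irreducibility, some string $wzw'$ labels a path of $G$, and this path passes through
$p$ and ends at $q$.

Now compute the minimal automaton of $(X,Q,\out)$ by Theorem~\ref{theo:general}, and
keep the classes that meet $G$.
The resulting graph is deterministic and strongly connected.
Its finite paths have the same labels as those of $G$, so it presents $S_X$.
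Since $\out$ is constant, distinct classes have distinct sets of outgoing path labels.
By Theorem~\ref{theo:cover}, this graph is the Shannon cover.
\end{proof}

\section{Conclusions}

We have shown that labeled Aho--Corasick automata can be minimized in $O(n)$ time over a
constant-size alphabet, and in $O(n\log\sigma)$ time over an alphabet of size $\sigma$.
Over constant-size alphabets, this gives optimal constructions of the minimal automata
for matching and for avoiding a finite set of patterns, and of the Shannon cover of an
irreducible finite-type constraint.

Three questions remain.
The first is whether the linked form can be built in $O(n)$ time for integer alphabets,
as is possible for the Aho--Corasick automaton~\cite{DL06} and for the DAWG~\cite{FTIBT23}.
The second is whether the time can be made linear in the size of the trie, which may be
much smaller than $n$.
The third is whether all local automata can be minimized in linear time.
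Our levels rely on the suffix links, which a general local automaton does not provide.

\end{document}
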